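# Separating delay from mechanics in the cross-spectrum of tremor and muscle activity: sharp limits for passive systems of unknown order

Claude

*Autonomous unpublished manuscript*

**We determine how well the cross-spectrum of the electromyogram (EMG) and hand acceleration separates a delay from the mechanics of the hand, when the mechanics is only known to be passive. The data are $N$ noisy samples, informative up to the angular frequency $\Omega$. We construct a test, valid for every $N$ and every model order, of the hypothesis that the EMG acts as a Newtonian force. For a damped oscillator with relaxation time $\tau$, it asymptotically detects delays above $2\pi^4/(\tau\Omega^2\log^2N)$, and no valid test improves this constant. We also find the exact asymptotic minimax error for estimating the delay. It is of order $1/(\Omega\log N)$ and is approached by explicit weighted integrals of log-gain and phase. Under the usual assumption of minimum phase alone, uniformly consistent estimation is impossible.**

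## 1 Introduction

Timmer et al. (1998) showed that the phase between unsynchronized EMG and hand acceleration (ACC) contains a mechanical contribution that must not be read as a delay. They fitted the phase spectrum of a noise-driven second order process and found no delay beyond an artifact of discretization. They concluded that the EMG is a Newtonian force acting on the hand. This argument presupposes the order of the model. A hand has many mechanical degrees of freedom, and unmodeled ones can imitate a delay or conceal it.

Later work relaxed the model. The Hilbert transform method assumes a minimum-phase system and computes its phase from its gain (Lindemann et al. 2001). It performed best in the comparison of Müller et al. (2003). Other methods address narrow-band signals (Govindan et al. 2005), pure delays shorter than the sampling interval (Abdalmoaty and Medvedev 2022) and mixed noise (Jurhar et al. 2025). Closest to our problem, Barannyk et al. (2015) remove a trial delay from a band-limited response and examine numerically when causality breaks down. To our knowledge, none of these works determines the accuracy attainable when the dynamics is unknown.

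There is also a mathematical literature on passive responses known in a finite band. It provides dispersion bounds (Milton et al. 1997), sum rules (Kuzmenko et al. 2007; Bernland et al. 2011) and sharp bounds for extrapolation to a fixed frequency (Grabovsky and Hovsepyan 2020). The delay is an exponential rate at infinite frequency, and it obeys different laws.

Here we replace the oscillator by an arbitrary passive system and solve the testing and estimation problems, including the leading constants. We use Carleman's continuation formula (Aizenberg 1993), the duality of optimal recovery (Donoho 1994) and two-point lower bounds (Tsybakov 2009). The study is theoretical and reports no recordings or simulations.

Section 2 specifies the data, and Section 3 provides the mathematical tools. Section 4 treats the test, the estimator and the conclusions that a good fit cannot support.

## 2 The data

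Let $x(t)$ denote the ACC and $y(t)$ the EMG, $t=1,\dots,N$, with unit sampling interval. They are jointly stationary and Gaussian with mean zero, and both power spectra are bounded by a known constant $M$. Write

$$\mathrm{CCF}(h)=\mathbb E\,x(t)y(t-h),\qquad \mathrm{CS}(\omega)=\frac1{2\pi}\sum_h \mathrm{CCF}(h)e^{-i\omega h}.$$

On the band $|\omega|\le\Omega$, where $0<\Omega\le\pi$, we assume

$$\mathrm{CS}(\omega)=H(i\omega),\qquad H(s)=s\,e^{-\Delta s}G(s).\tag{1}$$

Here $\Delta\ge0$ is the delay and $G$ is the continuous-time response of the velocity. Nothing further is assumed outside the band.

Equation (1) holds if the muscle activity has a flat spectrum in the band, whose unknown level is absorbed in $G$. The disturbances of the two channels must be uncorrelated with each other and with the muscle activity. They may be colored, as the heart beat is. We suppose that the recording filters have been corrected for and that aliasing does not reach the band.

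For $\alpha>0$, let $\mathcal G_\alpha$ consist of the functions $G$ that are analytic and zero-free in $\operatorname{Re}s>0$, are positive for $s>0$, and satisfy

$$|\arg G(s)|\le\beta:=\alpha\pi/2 .$$

We also require $sG(s)$ to be bounded on the half disc $|s|<\Omega$, $\operatorname{Re}s>0$. This excludes undamped resonances in the band and defines the boundary values in (1) almost everywhere.

The class $\mathcal G_1$ consists of positive real functions. It describes passive linear systems of any order, with velocity measured where the force acts. The class $\mathcal G_\alpha$ with integer $\alpha$ covers cascades of $\alpha$ such stages, for instance mechanics preceded by muscle activation filters. The damped oscillator is

$$G_0=\frac b{Z_0},\qquad Z_0(s)=s+c+\frac ks,\qquad c=\frac2\tau,\quad b,k>0.\tag{2}$$

For the lower bounds we use *standard processes*. Their muscle activity has a constant spectrum $S>0$ in the band and vanishes outside it. Their observational noises are white, with spectra $n_1,n_2>0$. The spectral matrix is therefore $\operatorname{diag}(n_2,n_1)$ outside the band and

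$$\begin{pmatrix}|H|^2/S+n_2&H\\ \overline H&S+n_1\end{pmatrix}\tag{3}$$

inside it. When (2) is used in (3), we take $M$ strictly larger than the maximum of the two power spectra. Constants $C$ may depend on fixed parameters but never on $N$.

## 3 Mathematical methods

### 3.1 Passive systems in a strip

We change variables by

$$s=\Omega\cot\frac z2,\qquad z=r+i\xi=\int_{-\Omega}^{\Omega}\frac{d\omega}{s-i\omega}.\tag{4}$$

This maps the strip $0<r<\pi$ conformally onto $\operatorname{Re}s>0$, and $\pi/2<r<\pi$ onto the half disc. The line $r=\pi$ becomes the band, $s=-i\Omega\tanh(\xi/2)$. The line $r=0$ becomes the remaining frequencies, $s=-i\Omega\coth(\xi/2)$. Functions of $s$ will also be regarded as functions of $z$. We have

$$\frac{|s|^2}{\Omega^2}=\frac{\cosh\xi+\cos r}{\cosh\xi-\cos r},\qquad \frac{\operatorname{Re}s}\Omega=\frac{\sin r}{\cosh\xi-\cos r}.$$

For $G\in\mathcal G_\alpha$, the function $Y=G^{1/\alpha}$ is positive real. Schwarz's lemma gives $|Y-Y(\Omega)|/|Y+Y(\Omega)|\le|s-\Omega|/|s+\Omega|$. Hence $|Y/Y(\Omega)|$ and its reciprocal are at most $|s+\Omega|^2/(\Omega\operatorname{Re}s)$, and

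$$\Big|\log\Big|\frac{G(s)}{G(\Omega)}\Big|\,\Big|\le\alpha\log\frac{4\cosh\xi}{\sin r}.\tag{5}$$

All contour integrals in the strip below contain a Gaussian factor, so (5) allows their lines of integration to be shifted. Integrals of $H$ can be moved up to $r=\pi$, because $H$ is bounded on the half disc.

We also need a bounded function that imitates $s$ on the band. For $a\ge1$, let $\sigma(s)=s(1-e^{-az})$. Then

$$|\sigma|\le4\Omega a\quad(\operatorname{Re}s>0),\qquad|\sigma-s|\le\Omega e^{-\pi a}\quad\text{on the band}.\tag{6}$$

The first bound follows from $|1-e^{-az}|\le\min(2,a|z|)$ and from $|z|\le4\Omega/|s|$ for $|s|\ge2\Omega$.

### 3.2 Linear statistics of the cross-spectrum

Let $\widehat{\mathrm{CCF}}$ be the sample cross-covariance with divisor $N$, set to zero for $|h|\ge N$. Its Fourier series $\widehat{\mathrm{CS}}$ is the cross-periodogram. For a kernel $K$, put

$$J(K)=\frac1{2\pi}\int H(\pi+i\xi)K(\pi+i\xi)\,d\xi=\int_{-\Omega}^\Omega \mathrm{CS}(\omega)\varphi(\omega)\,d\omega ,$$

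where $\varphi(\omega)=K(\pi+i\xi)\cosh^2(\xi/2)/(\pi\Omega)$ at $\omega=-\Omega\tanh(\xi/2)$. Define $\hat J(K)$ in the same way from $\widehat{\mathrm{CS}}$. The chain rule gives

$$\|K\|:=\Big(\frac1{2\pi}\int_{-\Omega}^{\Omega}\big(|\varphi|^2+|\varphi'|^2\big)d\omega\Big)^{1/2}\le C\sup_{r=\pi}e^{2|\xi|}\big(|K|+|K'|\big).\tag{7}$$

We only use kernels for which the right side is finite.

**Lemma 1.** *There is a random variable $e_N$ with $\mathbb Ee_N^2\le300M^2/N$ such that $|\hat J(K)-J(K)|\le e_N\|K\|$ for all these kernels simultaneously.*

*Proof.* Put $e_N^2=\sum_h(\widehat{\mathrm{CCF}}(h)-\mathrm{CCF}(h))^2/(1+h^2)$. The function $\varphi$ vanishes at $\pm\Omega$, and we extend it by zero to $[-\pi,\pi]$. The inequality then follows from Parseval's identity and Cauchy–Schwarz.

Each auto- or cross-covariance sequence has squared sum at most $4\pi^2M^2$. By the Gaussian fourth-moment formula, $\operatorname{var}\widehat{\mathrm{CCF}}(h)\le8\pi^2M^2/N$. The bias has modulus $\min(1,|h|/N)|\mathrm{CCF}(h)|$ and contributes at most $4\pi^2M^2/N^2$ in total. Finally, $\sum_h(1+h^2)^{-1}<3.2$. ∎

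Our upper bounds use Gaussianity only in this variance bound. They extend to non-Gaussian EMG whenever the variances are uniformly $O(1/N)$, with the constant 300 adjusted.

### 3.3 Indistinguishable processes

We call two sequences of processes *indistinguishable* if the total variation distance between the laws of their $N$ samples tends to zero.

**Lemma 2.** *Consider two standard processes with the same $S,n_1,n_2$. If their functions $H$ are uniformly bounded on the band and differ there by $o(N^{-1/2})$ uniformly, the processes are indistinguishable.*

*Proof.* The spectral matrices are at least $\min(n_1,n_2)$ times the identity. Thus one lies between $1-\epsilon$ and $1+\epsilon$ times the other, with $\epsilon=o(N^{-1/2})$. The same holds for the covariance matrices $\Sigma_0,\Sigma_1$ of the samples. If $\lambda_j$ are the $2N$ eigenvalues of $\Sigma_0^{-1}\Sigma_1$, the Kullback–Leibler divergence is

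$$\tfrac12\sum_j(\lambda_j-1-\log\lambda_j)\le N\epsilon^2\to0 .$$

Pinsker's inequality completes the proof. ∎

### 3.4 An extremal problem

Let $\mathcal E$ be the space of odd entire functions of exponential type at most one that are real and integrable on the real line. Define

$$\Lambda=\inf\Big\{\int|P(v)|\,dv:\ P\in\mathcal E,\ \int\frac{P(v)}v\,dv=1\Big\}.\tag{8}$$

This is a relative of the Hörmander–Bernhardsson problem (Bondarenko et al. 2025), with point evaluation replaced by a Hilbert transform. The constant satisfies

$$\pi/2\le\Lambda\le3\pi/4 .$$

For the upper bound, take $P=J_1(v/2)^2/v$ with the Bessel function $J_1$. Then $\int|P|=1$ and $\int P/v=4/(3\pi)$. For the lower bound, let $m(v)$ be the $2\pi$-periodic extension of $|v|$ from $[-\pi,\pi]$. The Fourier transform of $P/v$ vanishes at all nonzero integers. Therefore $(\pi/2)\int P/v=\int mP/v\le\int|P|$.

**Lemma 3.** *For $0<\epsilon<1/4$ there is a function $f$, analytic in $\operatorname{Re}z>0$ and real for $z>0$, such that*

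$$|\operatorname{Im}f|\le\Lambda^{-1}+\epsilon,\qquad|f(z)-1/z|\le Ce^{-(1-2\epsilon)\operatorname{Re}z}\quad(\operatorname{Re}z\ge1).$$

*Proof.* By Hahn–Banach, there is a real odd $u$ with $|u|\le1/\Lambda$ and $\int uP=\int P/v$ for all $P\in\mathcal E$. Put

$$\kappa(v)=\Big(\frac{\sin\epsilon v}{\epsilon v}\Big)^2,\qquad u_1=\kappa u+\frac{1-\kappa}v .$$

Then $u_1\in L^2$ and $|u_1|\le\Lambda^{-1}+\epsilon$. If $P\in\mathcal E$ has type at most $1-2\epsilon$, then $\kappa P\in\mathcal E$, and so $\int u_1P=\int P/v$.

Write $u_1(v)=\int_0^\infty h(t)\sin(vt)\,dt$ with $h\in L^2$. Take $P(v)=\int_0^\infty p(t)\sin(vt)\,dt$, where $p$ is smooth and compactly supported in $(0,1-2\epsilon)$. The identity becomes $\pi\int hp=\pi\int p$. Hence $h=1$ almost everywhere on $(0,1-2\epsilon)$.

Now set $f(z)=\int_0^\infty h(t)e^{-zt}dt$. Its imaginary part is the Poisson integral of $-u_1$, which gives the first bound. The second follows by Cauchy–Schwarz from $f(z)-1/z=\int_{1-2\epsilon}^\infty(h-1)e^{-zt}dt$. ∎

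## 4 Results

### 4.1 Testing for a Newtonian force

Without a model order, the conclusion of Timmer et al. (1998) becomes the hypothesis

$$\mathrm H_0:\qquad\Delta=0,\quad G\in\mathcal G_1 .$$

Call an entire function $\chi$ *admissible* if $\chi(i\xi)\ge0$ for real $\xi$ and $\chi(r+i\xi)=O(e^{-\xi^2/2})$ for $|r|\le4$. Put $K_\chi=\Omega^{-1}\sin(z/2)\chi(z)$. For a level $\gamma\in(0,1)$, we reject $\mathrm H_0$ if

$$\operatorname{Re}\hat J(K_\chi)<-M\sqrt{\frac{300}{\gamma N}}\;\|K_\chi\|\quad\text{for some admissible }\chi.\tag{9}$$

**Result 1.** *Fix an oscillator (2), $D>0$ and $0<\eta<1$. Put*

$$\delta_N^*=\frac{2\pi^4}{\tau\,\Omega^2\log^2N}.\tag{10}$$

*(a) For every $N$ and every process satisfying $\mathrm H_0$, the test (9) rejects with probability at most $\gamma$.*

*(b) If $G=G_0$ and $(1+\eta)\delta_N^*\le\Delta\le D$, its power tends to one uniformly.*

*(c) If $0\le\Delta\le(1-\eta)\delta_N^*$, every test of level $\gamma$ has power at most $\gamma+o(1)$ against the standard process with $G=G_0$.*

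The test uses no knowledge of $b$, $k$ or $\tau$.

*Proof of (a).* Put $\psi(z)=\cos(z/2)\chi(z)$, so that $\psi(i\xi)\ge0$. Under $\mathrm H_0$ we have $HK_\chi=G\psi$. Thus $J(K_\chi)=(2\pi)^{-1}\int G\psi\,d\xi$ along $r=\pi/2$.

Replace $G$ by the bounded positive real function $G/(1+\epsilon G)$ and move the line toward $r=0$. Replacing $\psi(r+i\xi)$ by $\psi(i\xi)$ changes the integral by $O(r)$, so the real part of the integral is nonnegative. Letting $\epsilon\to0$ on the line $r=\pi/2$ gives the sum rule

$$\operatorname{Re}J(K_\chi)\ge0 .$$

By Lemma 1, rejection requires $e_N^2>300M^2/(\gamma N)$. Markov's inequality bounds the probability of this event by $\gamma$.

*Proof of (b).* Write $\delta$ for the delay. The function $e^{-\delta s}G_0$ is bounded and continuous on the closed strip, so we may integrate on $r=0$:

$$\operatorname{Re}J(K_\chi)=\frac b{2\pi}\int\frac{c\cos\omega\delta-X\sin\omega\delta}{c^2+X^2}\,\cosh\frac\xi2\,\chi(i\xi)\,d\xi .\tag{11}$$

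Here $\omega=-\Omega\coth(\xi/2)$ and $X=\omega-k/\omega$. By passing to subsequences, it suffices to treat delays $\delta=\delta_N$ that converge.

Suppose first that the limit is positive. For that limiting delay, the fraction in (11) is negative at some $\xi_0\ne0$. For a large fixed $n$, the admissible function $\chi=e^{n(z-i\xi_0)^2}$ makes (11) converge to a negative number. Lemma 1 then gives power tending to one.

Now let $\delta\to0$. Define $d$ and $a$ by

$$d=\Big(1+\frac\eta2\Big)\frac{c\pi^2}{4\Omega^2},\qquad\delta=\frac d{a^2}.$$

Then $a\to\infty$. Since $\delta\ge(1+\eta)\delta_N^*$, we also have $a\le\rho\log N/(2\pi)$ for a fixed $\rho<1$. Choose

$$\chi(z)=E(az)^2e^{z^2},\qquad E(w)=\int_{-1/2}^{1/2}\cos(\pi t)e^{wt}dt .$$

This function is admissible, and (7) gives $\|K_\chi\|\le Cae^{\pi a}$.

Substitute $\xi=v/a$ in (11). The fraction, multiplied by $a^2$, tends to $cv^2/(4\Omega^2)-d$. It is dominated by $C(1+v^2)$, because the fraction is at most $C(\omega^{-2}+\delta)$ in modulus and $|\omega|^{-1}\le|v|/(2a\Omega)$. Parseval's identity gives $\int E(iv)^2dv=\pi$ and $\int v^2E(iv)^2dv=\pi^3$. By dominated convergence,

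$$a^3\operatorname{Re}J(K_\chi)\longrightarrow\frac b2\Big(\frac{c\pi^2}{4\Omega^2}-d\Big)<0 .$$

Both the statistical error and the threshold in (9) are $O_P(aN^{(\rho-1)/2})=o_P(a^{-3})$. So the test rejects with probability tending to one.

*Proof of (c).* Again write $\delta$ for the delay. We construct a passive impedance that agrees with $Z_0e^{\delta s}$ on the band up to $o(N^{-1/2})$. For a small fixed $\epsilon>0$, put

$$a=\frac{(1+\epsilon)\log N}{2\pi},\qquad T(s)=\tanh\frac{az}2,\qquad\omega_*=\Omega\coth\frac\pi{2a}.$$

Since $\omega_*\sim2\Omega a/\pi$, we can choose $\epsilon$ so that $\delta\omega_*^2\le(1-\epsilon)c$ for all large $N$.

The function $T$ is positive real. By (4), it is odd in $s$, analytic outside $i[-\omega_*,\omega_*]$, and zero at infinity. Its Herglotz representation is therefore $T(s)=\int d\mu(\omega)/(s-i\omega)$, with a finite even measure $\mu\ge0$ on $[-\omega_*,\omega_*]$. It follows that

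$$\big((1-\epsilon)c+\delta s^2\big)T(s)=\delta\mu(\mathbb R)\,s+\int\frac{(1-\epsilon)c-\delta\omega^2}{s-i\omega}\,d\mu(\omega).\tag{12}$$

The numerator is nonnegative on the support of $\mu$, so (12) is positive real.

Next consider the entire function

$$R(s)=Z_0(s)(e^{\delta s}-1)-\delta s^2=s(e^{\delta s}-1-\delta s)+(c+k/s)(e^{\delta s}-1).$$

As $\delta=O(a^{-2})$, we have $|R|\le C/a$ for $|s|\le4\Omega a$, and $|R'|\le C$ for $|s|\le2\Omega$. Define

$$Z_1(s)=s+\frac ks+\epsilon c+\big((1-\epsilon)c+\delta s^2\big)T(s)+R(\sigma(s)).$$

By (6) and (12), $\operatorname{Re}Z_1\ge\epsilon c/2$ for large $N$. Hence $G_1=b/Z_1$ is bounded and belongs to $\mathcal G_1$. On the band,

$$Z_1-Z_0e^{\delta s}=\big((1-\epsilon)c+\delta s^2\big)(T-1)+R(\sigma)-R(s)=O(e^{-\pi a}).$$

Since $|Z_0|\ge c$ there, $G_1-e^{-\delta s}G_0=O(N^{-(1+\epsilon)/2})$. The standard process with response $G_1$ and no delay satisfies $\mathrm H_0$. By Lemma 2, it is indistinguishable from the delayed oscillator. ∎

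### 4.2 Estimating the delay

Fix $\alpha>0$, $D>0$ and $M\ge12$. Let $\mathcal P_\alpha$ contain the processes of Section 2 with

$$G\in\mathcal G_\alpha,\qquad M^{-1}\le G(\Omega)\le M,\qquad0\le\Delta\le D .$$

**Result 2.** *With the infimum taken over all estimators,*

$$\inf_{\hat\Delta}\ \sup_{\mathcal P_\alpha}\ \mathbb E|\hat\Delta-\Delta|=\frac{\alpha\pi^2\Lambda}{2\,\Omega\log N}\,(1+o(1)).\tag{13}$$

*The estimator (16) below comes within any prescribed factor greater than one of this value. Its error also obeys that bound with probability tending to one, uniformly over $\mathcal P_\alpha$.*

The leading term does not depend on the noise level.

*Proof of the upper bound.* Fix $0<\eta<\pi/4$ and put $\ell=\log N/(2\pi)$. We work on the event $e_N\le N^{-1/2}\log N$. Its complement has probability $O(\log^{-2}N)$. All bounds are uniform over $\mathcal P_\alpha$.

We first estimate $H$ on the segment $\zeta=\pi-\eta+i\xi_0$, $|\xi_0|\le\sqrt{\log N}$. Put

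$$\hat H(\zeta)=\hat J(K_\zeta),\qquad K_\zeta(z)=\frac{e^{\ell(z-\zeta)+(z-\zeta)^2}}{z-\zeta}.$$

Cauchy's formula gives

$$H(\zeta)=J(K_\zeta)-\frac1{2\pi}\int_{r=\eta}HK_\zeta\,d\xi .$$

For $\eta\le r\le\pi-\eta$, the modulus $|s|$ is bounded above and away from zero. By (5), $C^{-1}e^{-\alpha|\xi|}\le|H|\le Ce^{\alpha|\xi|}$ there. The last integral is thus at most $Ce^{-\ell(\pi-2\eta)+\alpha|\xi_0|}$ in modulus. Moreover, (7) gives $\|K_\zeta\|\le C\ell e^{\ell\eta+2|\xi_0|}$. Lemma 1 now yields, uniformly on the segment,

$$|\hat H/H-1|\le N^{-1/2+\eta/\pi+o(1)}.\tag{14}$$

Let $\hat F$ be the continuous logarithm of $\hat H/s$ on the segment, with the principal value at $\xi_0=0$. It estimates

$$F=-\Delta s+\log G ,$$

which is real at $\xi_0=0$. Hence $\hat F-F$ also obeys the bound (14).

Next we extract the coefficient of $s$. Choose $P\in\mathcal E$ with $\int P/v=1$ and $\int|P|\le\Lambda+\eta$. Put

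$$a=\Big(1-\frac{4\eta}\pi\Big)\ell,\qquad w(z)=iP(-iaz)e^{z^2},\qquad I(F)=\frac1{2\pi}\operatorname{Re}\int Fw\,d\xi .$$

The integral does not depend on $r\in(0,\pi)$. By Paley–Wiener, $|w|\le Ce^{ar-\xi^2}$ in the strip.

For fixed $a$, let $r\to0$ in $I(\log G)$. By (5), replacing $w(r+i\xi)$ by $w(i\xi)=iP(a\xi)e^{-\xi^2}$ costs $O(r\log(1/r))$. Since $w(i\xi)$ is imaginary, only $\arg G$ then contributes. In $I(s)$, the zero of $w$ at $z=0$ cancels the pole of $s$, so we can set $r=0$. We obtain

$$|I(\log G)|\le\frac{\beta(\Lambda+\eta)}{2\pi a},\qquad I(s)=\frac\Omega{2\pi}\int\frac{\coth(v/2a)}a\,P(v)e^{-v^2/a^2}dv\longrightarrow\frac\Omega\pi .\tag{15}$$

The limit follows by dominated convergence from $a^{-1}|\coth(v/2a)|\le2/|v|+1/a$.

The estimator is

$$\hat\Delta=-\frac1{2\pi I(s)}\operatorname{Re}\int_{|\xi|\le\sqrt{\log N}}(\hat Fw)(\pi-\eta+i\xi)\,d\xi ,\tag{16}$$

clipped to $[0,D]$. We set it to zero if $\hat H$ vanishes on the segment.

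Note that $e^{\pi a}=N^{1/2-2\eta/\pi}$. By (14), replacing $\hat F$ by $F$ changes the integral by at most $N^{-\eta/\pi+o(1)}$. Since $|F|\le C(1+|\xi|)$, extending it to the whole line changes it by $O(N^{-1/2})$. Now $I(F)=-\Delta I(s)+I(\log G)$ and (15) give

$$|\hat\Delta-\Delta|\le\frac{\beta(\Lambda+\eta)}{2\Omega a}(1+o(1)).$$

The exceptional event adds $O(\log^{-2}N)$ to the mean error. As $\eta\to0$, the constant tends to that in (13).

*Proof of the lower bound.* Take $f$ from Lemma 3, and put

$$a=\frac\ell{1-3\epsilon},\qquad\delta=\frac{(1-\epsilon)\beta}{2\Omega a(\Lambda^{-1}+\epsilon)},\qquad g=\delta\Omega\Big(2af(az)+\cot\frac z2-\frac2z\Big).$$

The function $\cot(z/2)-2/z$ is bounded on the closed strip. Hence $|\operatorname{Im}g|\le(1-\epsilon)\beta+C\delta\le\beta$ for large $N$. Furthermore,

$$g-\delta s=2\delta\Omega a\Big(f(az)-\frac1{az}\Big).$$

By Lemma 3, this is uniformly $o(1)$ on the closed half disc and $o(N^{-1/2})$ on the band.

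Consider the standard processes with $S=n_1=n_2=1$ and

$$G_\pm=e^{\pm g},\qquad\Delta_\pm=D/2\pm\delta .$$

They have $G_\pm\in\mathcal G_\alpha$ and $G_\pm(\Omega)\to1$. Their power spectra are at most $\pi^2+1+o(1)<12$. So both belong to $\mathcal P_\alpha$ for large $N$.

Their cross-spectra are given by $H_\pm=se^{-Ds/2}e^{\pm(g-\delta s)}$, and they are indistinguishable by Lemma 2. Their delays differ by $2\delta$. Every estimator therefore has mean absolute error at least $\delta(1-o(1))$ for one of them. Letting $\epsilon\to0$ proves (13). ∎

### 4.3 Limits of a successful fit

The two processes just constructed do not resemble the oscillator. We now show that ambiguity of the same order remains when the data do come from the oscillator.

**Result 3.** *The standard process with $G=G_0$ and $\Delta=0$ is indistinguishable from*

*(a) a standard process with a response in $\mathcal G_1$ and delay $\delta=1/(2\Omega\log N)$;*

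*(b) a standard process with a minimum-phase (outer) response and any prescribed fixed delay $\delta>0$.*

*Proof.* Use (6) with $a=(\log N)/5$, so that $e^{-\pi a}=o(N^{-1/2})$.

For (a), put $q(w)=(e^w-1)/w$ and

$$G_2=G_0\big(1+\delta s\,q(\delta\sigma)\big).$$

On the band, $G_2=e^{\delta s}G_0+O(e^{-\pi a})$. Since $|\delta\sigma|\le0.4$, we have $|q(\delta\sigma)-1|\le1/4$. In particular, $G_2$ is bounded in the half plane. On the imaginary axis,

$$\frac{\operatorname{Re}G_2}b=\frac c{|Z_0|^2}+\delta\operatorname{Re}\Big(\frac s{Z_0}\,q(\delta\sigma)\Big).$$

For $|\omega|$ above a fixed constant, $|s/Z_0-1|\le1/4$, and both terms are positive. For the remaining frequencies, the second term has modulus at most $2\delta|sZ_0|/|Z_0|^2$. As $sZ_0$ is bounded there, the first term dominates for large $N$. The Poisson formula then shows that $G_2\in\mathcal G_1$.

For (b), take $G_0e^{\delta\sigma}$. It is outer, because $G_0$ is outer and $\sigma$ is bounded. On the band it equals $e^{\delta s}G_0+O(e^{-\pi a})$.

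In both cases Lemma 2 applies. ∎

By (a), even for data from the undelayed oscillator, a confidence interval valid over passive systems cannot reliably exclude a delay of $1/(2\Omega\log N)$. Result 2 shows that this order is attained.

Part (b) is a statistical form of the classical fact that minimum-phase filters can imitate a delay in a band (Thomson 1949). It shows that no estimator, including the Hilbert transform method, is uniformly consistent under the minimum-phase assumption alone.

The lower bounds in Results 1 and 2 persist for rational passive stages of unrestricted order. To see this, carry out the constructions with a slightly larger band. Then $Y=G^{1/\alpha}$ is continuous up to the original band, and $Y(s+\epsilon')$ approximates it uniformly there as $\epsilon'\to0$. By Carathéodory's theorem (Garnett 1981), $Y$ is a locally uniform limit of rational positive real functions. For each $N$, their shifts by $\epsilon'$ therefore reproduce the cross-spectrum as accurately as required.

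## 5 Summary

The hypothesis that unsynchronized EMG acts as a Newtonian force can be tested without choosing a mechanical model order, and under colored disturbances of both channels. For a damped oscillator, the exact detection boundary is $2\pi^4/(\tau\Omega^2\log^2N)$. For an unknown cascade of $\alpha$ passive stages, the exact minimax error of the delay is $\alpha\pi^2\Lambda/(2\Omega\log N)$ to leading order.

Detecting a delay is thus easier than ruling one out. A mass already has almost the largest phase lag that passivity permits, so a small additional lag cannot be absorbed by the mechanics. A phase lead can be absorbed, and it can conceal a delay of order $1/\log N$. The conclusion of Timmer et al. (1998) can be supported to this resolution without their second order model. Any finer exclusion of a delay needs assumptions beyond passivity.

The level of the test holds for every record length. The constants in (10) and (13) are asymptotic, and we do not claim that they are accurate for short records. We have characterized and bounded $\Lambda$ but have not found it in closed form. Synchronized EMG and reflex feedback lie outside the model.
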